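\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On the Irreducibility of the Atkin Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
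\maketitle

\begin{abstract}
We prove that the Atkin polynomial $A_n$ is irreducible over $\Q$ for every sufficiently large $n$. Its Galois group then contains the alternating group, and it is the full symmetric group for almost all $n$. The proof combines the hypergeometric structure of these polynomials with a uniform upper bound for the number of supersingular primes of an elliptic curve over a number field.
\end{abstract}

\section{Introduction}

Atkin's polynomials $A_n(j)$ are the monic orthogonal polynomials for the scalar product that sends two polynomials $f,g$ in the modular invariant $j$ to the constant term of the $q$-expansion of $fgE_2$. This one sequence lifts all the supersingular polynomials to characteristic zero. Indeed, let $p\ge5$ be prime and let $ss_p(j)$ be the monic polynomial whose roots are the supersingular $j$-invariants in characteristic $p$. Then $A_n\equiv ss_p \pmod p$ for $n=\deg ss_p$. Our basic reference is the paper of Kaneko and Zagier \cite{Kan:Zag}. El-Guindy and Ismail \cite{ElG:Ism} connected the $A_n$ with the associated Jacobi polynomials and expressed them through products of hypergeometric functions. A recent generalization is in \cite{Bog:Li}.

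The polynomials can be computed from $A_0=1$, $A_1=j-720$ and
\begin{equation}\label{rec}
A_{n+1}=\big[j-1728(\la_{2n}+\la_{2n+1})\big]A_n-1728^2\la_{2n-1}\la_{2n}A_{n-1},\qquad n\ge1,
\end{equation}
where
\[
\la_1=\frac5{12},\qquad \la_m=\frac1{144}\left(6+\frac{(-1)^m}{m-1}\right)\left(6+\frac{(-1)^m}{m}\right),\quad m>1 .
\]
The zeros of $A_n$ are $n$ distinct algebraic numbers in the interval $(0,1728)$.

In this paper we prove that these numbers are conjugate once $n$ is large: \emph{there is an $n_0$ such that, for all $n\ge n_0$, the polynomial $A_n$ is irreducible over $\Q$ and its Galois group contains the alternating group.} We also prove that the group is the full symmetric group for all $n$ outside a set of density zero. These are Theorems \ref{thmirr}, \ref{thmalt} and \ref{thmsym}. They are unconditional, but we have not computed $n_0$.

Questions of this kind go back to Stieltjes, who asked in 1890 whether the Legendre polynomials are irreducible apart from the factor $x$ in odd degree. Mahlburg and Ono \cite{Mah:Ono} conjectured irreducibility, with full Galois group, for a different lift of the supersingular polynomials, which is given by Jacobi polynomials. Newton polygons settled many special degrees \cite{Wah}, \cite{Mah:Ono}, \cite{Cul:Haj}. Recently Deng \cite{Den} answered Stieltjes' question, and Nguyen-Dang \cite{Ngu} extended Deng's method to prove the Mahlburg--Ono conjecture. That method bounds the resultant of two hypothetical factors at every prime. It depends on the second order differential equation of the Jacobi polynomials, which keeps large primes out of the discriminant. The Atkin polynomials do not share this feature: already $A_2=j^2-1640j+269280$ has discriminant $2^6\cdot5\cdot5039$. We know of no earlier proof that infinitely many of them are irreducible. What replaces the discriminant in our argument is supersingularity. We show that every factor of $A_n$ has a supersingular root modulo a positive proportion of the primes up to $12n$, and that this is too many primes for a factor of small degree.

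Section 2 collects the hypergeometric identities that we need. In Section 3 we factor $A_n$ modulo primes $p$ for which $n$ has suitable digits in base $p$, and in Section 4 we restrict the degrees of its $p$-adic factors. An equidistribution argument in Section 5 then excludes rational factors of degree between $n^{\gamma}$ and $n/2$, for any fixed $\gamma>0$. Section 6, which can be read independently, contains the upper bound for supersingular primes. The small factors are excluded in Section 7, and Section 8 treats the Galois group.

We write $F(a,b;c;z)$ for the Gauss hypergeometric series and $(a)_m$ for the rising factorial. The letter $p$ denotes a prime, and $v$ is the valuation of $\overline{\Q}_p$ with $v(p)=1$. The valuation of a matrix is the least valuation of an entry. If $a\in\Z_p$ and $q$ is a power of $p$, then $\res{a}_q$ is the residue of $a$ modulo $q$ in $\{0,\dots,q-1\}$.

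\section{Preliminaries}

As in \cite{ElG:Ism}, put $\cA_n(x)=1728^{-n}A_n(1728x)$. Let $B_n$ be the solution of \eqref{rec} with $B_0=0$ and $B_1=1$, and put $\cB_n(x)=1728^{1-n}B_n(1728x)$. For $n\ge1$ the polynomial $B_n$ is monic of degree $n-1$, and its zeros strictly interlace those of $A_n$ \cite[Chapter III]{Chi}.

For $n\ge1$ set
\[
F_0(z)=F\left(\tfrac1{12},\tfrac5{12};1;z\right),\qquad
F_n(z)=F\left(-n-\tfrac1{12},-n+\tfrac7{12};1-2n;z\right),
\]
where $F_n$ is truncated after the term $z^n$. Theorem 4 and Proposition 6 of \cite{Kan:Zag} (see also \cite[Sections 4 and 6]{ElG:Ism}) give
\begin{equation}\label{prod}
z^n\cA_n(1/z)\equiv F_0(z)F_n(z)\pmod{z^{n+1}},
\end{equation}
\begin{equation}\label{ends}
\cA_n(0)=(-1)^{n+1}12\,\frac{(-\frac1{12})_n(\frac5{12})_n}{(2n-1)!},\qquad
\cA_n(1)=-12\,\frac{(-\frac1{12})_n(\frac7{12})_n}{(2n-1)!}.
\end{equation}
The next identity is a case of Gauss's continued fraction.

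\begin{lemma}\label{lemw}
Let $y=x^{-1/12}F_0(1/x)$ and $w_n=\cA_ny'+\frac1{12}\cB_ny$. For $n\ge0$ we have
\begin{equation}\label{wn}
w_n=-\tfrac1{12}\la_1\cdots\la_{2n}\,x^{-n-13/12}F\left(n+\tfrac{13}{12},n+\tfrac5{12};2n+1;1/x\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $f_{-1}=F_0$ and, for $n\ge0$,
\[
f_{2n}=F\left(n+\tfrac{13}{12},n+\tfrac5{12};2n+1;z\right),\quad
f_{2n+1}=F\left(n+\tfrac{17}{12},n+\tfrac{13}{12};2n+2;z\right).
\]
The contiguous relation
\[
F(a,b;c;z)=F(a,b+1;c+1;z)-\frac{a(c-b)}{c(c+1)}\,zF(a+1,b+1;c+2;z)
\]
gives $f_{m-2}=f_{m-1}-\la_mzf_m$ for $m\ge2$. Comparing coefficients gives the same for $m=1$. On eliminating the odd indices we find
\[
\la_{2n+1}\la_{2n+2}z^2f_{2n+2}=\big(1-(\la_{2n}+\la_{2n+1})z\big)f_{2n}-f_{2n-2},\qquad n\ge1,
\]
so both sides of \eqref{wn} satisfy the recurrence of the $\cA_n$. They agree for $n=0$ by termwise differentiation, and for $n=1$ because $\la_1\la_2z^2f_2=(1-\la_1z)f_0-f_{-1}$.
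\end{proof}

With $j=1728x$, the function $y$ is a constant multiple of $\Delta^{1/12}$. Hence
\begin{equation}\label{Phi}
\Phi(j):=-12\frac{d}{dj}\log\big(j^{-1/12}F_0(1728/j)\big)=\frac{E_2E_4}{E_6\,j}\in j^{-1}\Z[[j^{-1}]].
\end{equation}
By Lemma \ref{lemw}, the series $A_n\Phi-B_n$ has exact order $j^{-n-1}$ for every $n$. In particular $y'/y$ is not a rational function. Modulo a prime $p\ge5$, however, $\Phi$ is congruent to $E_{p+1}E_4/(E_{p-1}E_6j)$, a rational function of $j$ whose poles are simple and supersingular. Thus
\begin{equation}\label{ssPhi}
ss_p(j)\,\Phi(j)\ \text{ is congruent modulo $p$ to a polynomial.}
\end{equation}
This is the basis of the modular proof of Atkin's congruence in \cite{Kan:Zag}. We also recall that $\deg ss_p\le(p+13)/12$, and that the roots of $ss_p$ lie in $\F_{p^2}$.

Now fix $n\ge1$ and put $\omega=x(1-x)$. The functions $y$ and $w=w_n$ satisfy the hypergeometric equations with parameters $(\frac1{12},\frac1{12};\frac23)$ and $(\frac{13}{12}+n,\frac{13}{12}-n;\frac53)$, that is
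\begin{equation}\label{odes}
y''+ry'+\rho y=0,\qquad w''+r_nw'+\rho_nw=0,
\end{equation}
\[
r=\frac{4-7x}{6\omega},\quad \rho=\frac{-1}{144\omega},\quad r_n=\frac{10-19x}{6\omega},\quad \rho_n=\frac{144n^2-169}{144\omega}.
\]
With $C=\cB_n/12$ we have
\[
\begin{pmatrix}w\\ w'\end{pmatrix}=T\begin{pmatrix}y\\ y'\end{pmatrix},\qquad
T=\begin{pmatrix}C&\cA_n\\ C'-\rho\cA_n&\ \cA_n'-r\cA_n+C\end{pmatrix}.
\]
Since $y$ and $y'$ are linearly independent over $\Q(x)$, it follows that
\begin{equation}\label{system}
T'=\begin{pmatrix}0&1\\-\rho_n&-r_n\end{pmatrix}T-T\begin{pmatrix}0&1\\-\rho&-r\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lemelim}
Each entry of $(12n^2x-1)T$ is a linear combination of $\cA_n,\cA_n',\cA_n'',\cA_n'''$ with coefficients in $\Z[1/6,x,1/\omega]$.
\end{lemma}

\begin{proof}
Let $\mathcal M_i$ be the span of $\cA_n,\dots,\cA_n^{(i)}$ over this ring, and let $\delta=r_n-r=\omega'/\omega$. The second row of \eqref{system} gives
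\[
2C'+\delta C\in\mathcal M_2,\qquad C''+r_nC'+(\rho_n-\rho)C\in\mathcal M_1.
\]
We use the first relation and its derivative to remove $C'$ and $C''$ from the second. The result is
\[
\left(-\frac{\delta'}2+\frac{\delta^2}4-\frac{r_n\delta}2+\rho_n-\rho\right)C=\frac{12n^2x-1}{12x^2(1-x)}\,C\in\mathcal M_3 .
\]
Modulo $\mathcal M_2$ each entry of $T$ is a multiple of $C$, and the lemma follows.
\end{proof}

\section{Congruences}

If $a\in\Z_p$ and $q$ is a power of $p$, then the number of factors of $(a)_m$ that are divisible by $q$ is
\begin{equation}\label{count}
\fl{m/q}+\big[\res{m}_q>\res{-a}_q\big],
\end{equation}
where the bracket is $1$ if the inequality holds and $0$ otherwise. Summing over $q=p,p^2,\dots$ gives $v((a)_m)$. Put $a^*=(a+\res{-a}_p)/p$, so that $-a^*$ is obtained from $-a$ by deleting its lowest $p$-adic digit. We need a simple form of Dwork's congruences \cite{Dwo}.

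\begin{lemma}\label{lemdwork}
Let $a,b,c\in\Z_p$ and $N\ge0$, with $(c)_N\ne0$. Suppose that $\res{-a}_p$, $\res{-b}_p$ and $\res{N}_p$ are at most $\res{-c}_p$, and that $F(a^*,b^*;c^*;z)$ is $p$-integral up to degree $\fl{N/p}$. Then $F(a,b;c;z)$ is $p$-integral up to degree $N$, and
\[
F(a,b;c;z)\equiv K(z)F(a^*,b^*;c^*;z^p)\pmod{p,\ z^{N+1}}.
\]
Here $K$ is the truncation of $F(a,b;c;z)$ at degree $\min(\res{-a}_p,\res{-b}_p)$, and its coefficients are units.
\end{lemma}

\begin{proof}
Let $u_m$ and $u_m^*$ be the coefficients of the two series, and let $m=m_0+pm_1\le N$ with $0\le m_0<p$. By Wilson's theorem $u_{pm_1}\in u^*_{m_1}(1+p\Z_p)$. Also
\[
u_m=u_{pm_1}\frac{(a+pm_1)_{m_0}(b+pm_1)_{m_0}}{(1+pm_1)_{m_0}(c+pm_1)_{m_0}}.
\]
If $m_0\le\res{-c}_p$, the denominator is a unit and $u_m\equiv u_{m_0}u^*_{m_1}$. In this case $u_{m_0}$ is a unit for $m_0\le\deg K$ and is divisible by $p$ otherwise. If $m_0>\res{-c}_p$, then $m_1<\fl{N/p}$, and $u_m$ is a unit times
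\[
p\,u^*_{m_1}\frac{(a^*+m_1)(b^*+m_1)}{c^*+m_1}=p(m_1+1)u^*_{m_1+1}\equiv0\pmod p.\qedhere
\]
\end{proof}

Let $k\ge1$ and $0<\ep\le1/100$. We call a prime $p\equiv1\pmod 4$ \emph{$(k,\ep)$-admissible} for $n$ if $n\le\ep p^{k+1}$ and
\begin{equation}\label{adm}
\tfrac5{12}q+1\le\res{n}_q\le\left(\tfrac5{12}+\ep\right)q-1\qquad\text{for } q=p,p^2,\dots,p^k .
\end{equation}

\begin{thm}\label{thmcong}
Let $p$ be $(k,\ep)$-admissible for $n$, and write $\cA_n=\sum c_mx^m$.
\begin{enumerate}
\item We have $\cA_n\in\Z_p[x]$, $v(\cA_n(1))=0$ and $v(c_0)=k$.
\item If $m<p^2/3$ then $v(c_m)\ge k-1$, and equality requires $p/3\le\res{m}_p\le\res{n}_p$.
\item Let $S$ be the truncation of $F_0$ at degree $\fl{p/12}$. There are $K_0,\dots,K_{k-1},G\in\F_p[z]$, with $\deg K_i\le\ep p$ and $\deg G\le n/p^k\le \ep p$, such that
\begin{equation}\label{fact}
z^n\cA_n(1/z)\equiv G(z)^{p^k}\prod_{i=0}^{k-1}\big(S(z)K_i(z)\big)^{p^i}\pmod p.
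\end{equation}
Moreover $K_0$ is the reduction of the polynomial $K$ that Lemma \ref{lemdwork} attaches to $F_n$, and $SK_0$ has degree $\res{n}_p-\lceil p/3\rceil$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q=p^i$ with $1\le i\le k$, and put $\nu=\res{n}_q$. The residues $\res{-1/12}_q$ and $\res{-5/12}_q$ are, in this order,
\[
\frac{q-1}{12},\ \frac{5q-5}{12}\quad\text{if } q\equiv1\ (\mathrm{mod}\ 12),\qquad
\frac{5q-1}{12},\ \frac{q-5}{12}\quad\text{if } q\equiv5\ (\mathrm{mod}\ 12).
\]
Both are less than $\nu$, while $\res{1/12}_q$ and $\res{-7/12}_q$ exceed $q/2>\nu$. Also $\res{2n-1}_q=2\nu-1$ and $\fl{(2n-1)/q}=2\fl{n/q}$. By \eqref{ends} and \eqref{count}, each such $q$ contributes $1$ to $v(\cA_n(0))$ and $0$ to $v(\cA_n(1))$. Higher powers $q$ of $p$ contribute nothing, since $n\le q/100$ for them.

The residues $\res{n+1/12}_q$ and $\res{n-7/12}_q$ are at most $\nu$, and the smaller of them is
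\[
s_q=\nu-\fl{q/12}-\lceil q/3\rceil\le\ep q .
\]
By \eqref{count}, the contribution of $q$ to the valuation of the coefficient of $z^m$ is at least $[\res{m}_q>s_q]$ for $F_n$, and at least $[\res{m}_q>\fl{q/12}]$ for $F_0$. The contributions of higher powers of $p$ are nonnegative. So $\cA_n\in\Z_p[x]$ by \eqref{prod}, which completes the first assertion.

Next, $c_m$ is a sum of products of coefficients of $F_0$ and $F_n$ whose indices add up to $n-m$. If $q$ contributes nothing to such a product, then the residues of the two indices add up to at most $\nu-\lceil q/3\rceil$, so $q/3\le\res{m}_q\le\nu$. When $m<p^2/3$ this is impossible for $q=p^2,\dots,p^k$. The second assertion follows.

Finally, let $a,b,c$ be the parameters of $F_n$. For $q=p,\dots,p^k$ the residues of $-a$, $-b$ and $n$ modulo $q$ are at most that of $-c$. The same inequalities therefore hold for each of the lowest $k$ digits of these numbers. After $k$ applications of $*$ the parameter $c$ becomes $-2\fl{n/p^k}>-p$, so the resulting series is $p$-integral up to degree $\fl{n/p^k}$. We may thus apply Lemma \ref{lemdwork} $k$ times to $F_n$, and we obtain polynomials $K_i$ of degree $\fl{s_{p^{i+1}}/p^i}\le\ep p$. The operation $*$ permutes $\frac1{12}$ and $\frac5{12}$, so the lemma also gives
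\begin{equation}\label{F0}
F_0(z)\equiv S(z)F_0(z^p)\pmod p.
\end{equation}
Hence, modulo $p$ and $z^{n+1}$, the series $F_0F_n$ equals the product over $i$ in \eqref{fact} times a power series in $z^{p^k}$. That product has degree less than $p^k/6<\res{n}_{p^k}$. Truncation at degree $n$ therefore only truncates the series in $z^{p^k}$, and \eqref{fact} follows.
\end{proof}

\section{Newton Polygons}

The roots of $\cA_n$ modulo an admissible prime have high multiplicity, and we now examine how the zeros in one residue class separate. Let $p\ge5$ and let $\K$ be the maximal unramified extension of $\Q_p$. Let $\xi\in\K$ satisfy $v(\xi)=v(1-\xi)=0$, and put $x=\xi+t$. We start with the second order case of a theorem of Dwork and Robba \cite{Dwo:Rob}, whose proof we recall.

\begin{lemma}\label{lemDR}
Let $Y(t)$ be the Wronskian matrix of solutions of either equation in \eqref{odes}, normalized by $Y(0)=I$. For $m\ge1$ the coefficients of $t^m$ in $Y$ and in $Y^{-1}$ have valuation at least $-\fl{\log_pm}$.
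\end{lemma}

\begin{proof}
Let $(a,b;c)$ be the parameters of the equation. There are $P_m,Q_m\in\Q[x,1/\omega]$ such that every solution satisfies $u^{(m)}/m!=P_mu+Q_mu'$. Take $u=F(a,b;c;x)$. Its $m$th coefficient has valuation at least $v(m!/(c)_m)\ge-\log_p(3m+2)$, so $u$ converges on the open unit disc. Put $W=x^{-c}(1-x)^{c-a-b-1}$ and $g=W/u^2$. Leibniz's rule, applied to the second solution $u\int g$, yields
\[
Q_m=\sum_{i=1}^m\frac1i\cdot\frac{u^{(m-i)}}{(m-i)!\,u}\cdot\frac{g^{(i-1)}}{(i-1)!\,g},\qquad
P_m=\frac{u^{(m)}}{m!\,u}-Q_m\frac{u'}u .
\]
Let $|\cdot|_R$ be the Gauss norm of radius $R<1$. The inequalities $|\phi^{(i)}/(i!\,\phi)|_R\le R^{-i}$, $i\ge0$, hold for $\phi=x^{-c}$ and for every nonzero series converging on the open unit disc. They are preserved by products and quotients, so they hold for $u$ and $g$. Letting $R\to1$, we see that $P_m$ and $Q_m$ have Gauss norm at most $p^{\fl{\log_pm}}$. Since $\omega(\xi)$ is a unit, their values at $\xi$ obey the same bound.

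This proves the claim for the first row of $Y$. It follows for the second row by differentiation, because $v(m+1)-\fl{\log_p(m+1)}\ge-\fl{\log_pm}$. It follows for $Y^{-1}$ because $\det Y=W(\xi+t)/W(\xi)$ is an integral power series with constant term $1$.
\end{proof}

We call the residue class of $\xi$ \emph{exceptional} if $v(12n^2\xi-1)>0$. There is at most one such class.

\begin{lemma}\label{lemtaylor}
Write $\cA_n(\xi+t)=\sum a_mt^m$. There is an integer $\mu$ with the following properties.
\begin{enumerate}
\item We have $v(a_0)\ge\mu$, and $v(a_m)\ge\mu-2\fl{\log_pm}$ for $m\ge1$.
\item We have $v(a_{m_0})=\mu$ for some $m_0\le3$, or for some $m_0\le4$ in the exceptional class.
\item If $v(a_m)<v(a_l)$ for all $l<m$, then $\res{m}_p\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\sum T_mt^m$, so that $a_m$ is an entry of $T_m$. By \eqref{system} we have $T=\tilde YT_0Y^{-1}$, where $Y$ and $\tilde Y$ are the matrices of Lemma \ref{lemDR} for the two equations. Thus $T_0\neq0$, and the first assertion holds with $\mu=v(T_0)$.

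By \eqref{system} again, the entries of $mT_m$ are integral linear combinations of those of $T_0,\dots,T_{m-1}$. Hence
\[
\mu_i:=\min_{m\le ip}v(T_m)=\min_{m<(i+1)p}v(T_m),\qquad i\ge0.
\]
Let $m\le ip$ be the least index with $v(T_m)=\mu_i$. If the class is not exceptional, the coefficient of $t^m$ in $(12n^2x-1)T$ has valuation $\mu_i$. If it is exceptional, then $12n^2$ is a unit and the coefficient of $t^{m+1}$ has valuation $\mu_i$. By Lemma \ref{lemelim}, one of $a_0,\dots,a_{m+3}$, respectively $a_0,\dots,a_{m+4}$, has valuation at most $\mu_i$. On the other hand $v(a_l)\ge\mu_i$ for all $l<(i+1)p$. This proves the third assertion, and the case $i=0$ proves the second.
\end{proof}

\begin{lemma}\label{lemdisc}
Let $p$ exceed a suitable absolute constant. Consider the zeros $\al$ of $\cA_n$ with $v(\al-\xi)>0$ whose degree $\kappa$ over $\K$ is at most $p^{3/2}$. All but at most three of them, or four in the exceptional class, satisfy
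\begin{equation}\label{dist}
\operatorname{dist}\big(\kappa,\tfrac p2\Z\big)\le5\kappa/p .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\cA_n(\xi)\ne0$. Put $\sigma=v(\al-\xi)$. Then $\kappa\sigma$ is a positive integer, so $\sigma\ge p^{-3/2}$. The zero $\al$ belongs to the edge of slope $-\sigma$ of the Newton polygon of $\sum a_mt^m$. Say this edge lies over $[m',m'']$, and take $\mu$ and $m_0$ from Lemma \ref{lemtaylor}. At most $m_0$ zeros belong to edges with $m''\le m_0$, so it is enough to prove \eqref{dist} when $m''>m_0$.

The point $(m_0,\mu)$ lies on or above the line through the edge. Therefore
\[
\sigma(m''-m_0)\le\mu-v(a_{m''})\le2\fl{\log_pm''}.
\]
As $p$ is large, this forces $p\le m''<p^2$. Hence $v(a_{m''})\ge\mu-2$ and $\sigma\le2/(p-4)$. For the same reason $v(a_{m'})\le\mu+\sigma(m_0-m')<\mu+1$. So the height $\eta$ of the edge is $1$ or $2$.

The length $\ell=\eta/\sigma$ of the edge is at least $(p-4)/2$. The third part of Lemma \ref{lemtaylor} applies to both $m'$ and $m''$, so $\ell$ is within $4$ of a multiple of $p$. In particular $\ell\ge p-4$. Now $\kappa=b\ell/2$, where $b=2\kappa\sigma/\eta$ is an integer. The distance in \eqref{dist} is thus at most $2b=4\kappa/\ell\le5\kappa/p$.
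\end{proof}

\begin{thm}\label{thmlocal}
Let $p$ be $(k,\ep)$-admissible for $n$ and sufficiently large in terms of $k$. Let $d\le p^{3/2}$ be the degree of a factor of $\cA_n$ over $\Q_p$. Then $d/p$ lies within $7k\ep+6p^{-1/2}$ of the set
\begin{equation}\label{set}
\tfrac12\Z+\left(\left[0,\tfrac14\right]\cup\left[\tfrac13,\tfrac23\right]\right).
\end{equation}
If $k=1$ and $d<p/3$, then $d\le(\frac1{12}+5\ep)p+2$.
\end{thm}

\begin{proof}
By Theorem \ref{thmcong} the zeros of $\cA_n$ are integral and none reduces to $1$. Split the given factor into irreducible factors over $\K$, and write $d=d_0+d_1+d_2$ accordingly. Here $d_0$ counts the zeros that reduce to $0$, $d_1$ counts the other zeros for which \eqref{dist} fails, and $d_2$ counts the rest. Adding \eqref{dist} over the irreducible factors shows that $d_2$ is within $5d/p$ of a multiple of $p/2$.

A zero counted by $d_0$ has valuation at least $p^{-3/2}$. The Newton polygon of $\sum c_mx^m$ starts at $(0,k)$, so the edge of this zero ends at an abscissa $\ell\le kp^{3/2}<p^2/3$. By the second part of Theorem \ref{thmcong}, the edge joins $(0,k)$ to $(\ell,k-1)$, and
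\[
p/3\le\res{\ell}_p\le\left(\tfrac5{12}+\ep\right)p .
\]
An edge of height one corresponds to an irreducible factor, so $d_0$ is $0$ or $\ell$.

By \eqref{fact}, $\cA_n$ has at most $p/12+(k+1)\ep p$ distinct nonzero roots modulo $p$. Lemma \ref{lemdisc} then gives $d_1\le p/4+3(k+1)\ep p+1$, and the first assertion follows.

Now let $k=1$ and $d<p/3$. Then $d_0=0$ and $d_2\le2$. Each root of $G$ accounts for at most four of the zeros counted by $d_1$. The remaining nonzero residue classes contain at most $\deg(SK_0)$ zeros altogether. Hence $d_1\le(\frac1{12}+5\ep)p$.
\end{proof}

\section{Factors of Large Degree}

The set \eqref{set} misses the interval $(\frac14,\frac13)$ modulo $1$. To make use of this we must prescribe $d/p$ and the numbers $n/p^i$ simultaneously modulo $1$. The following estimate is of a standard type. We write $e(x)=e^{2\pi ix}$.

\begin{lemma}\label{lemexp}
Fix $k\ge1$ and $0<\delta<1$, and let $P\to\infty$ along a sequence. Let $\varphi(x)=\sum_{i=1}^kb_ix^{-i}$, with real $b_i$ depending on $P$. Suppose that one of the numbers $|b_i|P^{-i}$, say $Z$, lies in $[P^\delta,P^{1/\delta}]$ and that the others are $o(Z)$. Then
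\[
\sum_{P<p\le2P,\ p\equiv1\ (4)}e(\varphi(p))=o(P/\log P).
\]
\end{lemma}

\begin{proof}
Van der Corput's test \cite[Theorem 5.13]{Tit} states that if $r\ge2$ and $|g^{(r)}|\asymp\la$ on an interval of length $O(N)$, then the sum of $e(g(m))$ over that interval is
\[
\ll N\la^{1/(2^r-2)}+N^{1-2^{2-r}}\la^{-1/(2^r-2)}.
\]
Suppose that $N\ge P^{1/3}$ and that
\begin{equation}\label{deriv}
|g^{(r)}|\asymp_rZ'N^{-r}\ \text{ for each fixed } r\ge2,\qquad P^{\delta/2}\le Z'\ll P^{1/\delta}.
\end{equation}
Take the least $r\ge2$ with $Z'N^{-r}\le N^{-1/2}$. This $r$ is bounded, and if $r>2$ then $Z'N^{-r}>N^{-3/2}$. The test bounds the sum by $O(NP^{-\eta})$, for some $\eta=\eta(\delta)>0$.

By partial summation it suffices to save a power of $P$ in $\sum_{P<m\le P'}\Lambda(m)\chi(m)e(\varphi(m))$, where $P'\le2P$ and $\chi$ is a character modulo $4$. Vaughan's identity \cite[Section 13.4]{Iwa:Kow}, with both parameters equal to $P^{1/3}$, reduces this to saving a power of $P$ in sums of the two forms
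\[
\sum_{l\le P^{2/3}}\Big|\sum_{m\in I_l}\chi(m)e(\varphi(lm))\Big|,\qquad
\sum_{\substack{L<l\le2L,\ N<m\le2N\\ P<lm\le P'}}\beta_l\beta'_m\,e(\varphi(lm)).
\]
Here $I_l$ is a subinterval of $(P/l,2P/l]$, $|\beta_l|,|\beta'_m|\le1$, $LN\asymp P$ and $P^{1/3}\ll L\le N$.

In the first sum we write $\chi(m)$ as a combination of the functions $e(hm/4)$. The inner phases then satisfy \eqref{deriv} with $N=P/l$ and $Z'=Z$. By Cauchy's inequality, the square of the second sum is
\[
\ll N\sum_{l,l'}\Big|\sum_me\big(\varphi(lm)-\varphi(l'm)\big)\Big|,
\]
with $m$ running over an interval. The pairs with $|l-l'|\le LP^{-\delta/2}$ contribute $O(P^2(P^{-\delta/2}+L^{-1}))$. For the other pairs \eqref{deriv} holds with $Z'=Z|l-l'|/L$. In both sums we have saved a power of $P$.
\end{proof}

\begin{thm}\label{thmlarge}
Fix $\gamma_0>0$. If $n$ is sufficiently large, then $A_n$ has no factor over $\Q$ of degree $d$ with $n^{\gamma_0}\le d\le n/2$.
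\end{thm}

\begin{proof}
Suppose that there is such a factor for infinitely many $n$. After passing to a subsequence we have $d/n\to\beta\in[0,\frac12]$ and $\log d/\log n\to\gamma\in[\gamma_0,1]$.

First let $\beta>0$. Let $i\ge0$ be the least integer with $\beta(i+\frac5{12})>\frac1{12}$. This product is at most $\frac5{24}$ if $i=0$, and at most $\frac{17}5\cdot\frac1{12}$ otherwise. So we can fix $\ep\le1/100$ with
\[
\tfrac1{12}+5\ep<\beta\left(i+\tfrac5{12}\right)<\beta\left(i+\tfrac5{12}+\ep\right)<\tfrac13 .
\]
For large $n$ there is a prime $p\equiv1\pmod4$ with $\ep/4<n/p-i-\frac5{12}<\ep/2$. It is $(1,\ep)$-admissible, and the last assertion of Theorem \ref{thmlocal} is violated.

Now let $\beta=0$. Fix $\theta\in(2\gamma/3,\gamma)$ such that neither $1$ nor $1-\gamma$ is a positive integer multiple of $\theta$. Put $k=\fl{1/\theta}$ and $P=n^\theta$. We claim that the points
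\[
\left(\frac dp,\frac np,\frac n{p^2},\dots,\frac n{p^k}\right),\qquad P<p\le2P,\quad p\equiv1\ (\mathrm{mod}\ 4),
\]
become equidistributed modulo $\Z^{k+1}$. By Weyl's criterion we have to consider
\[
\varphi(x)=(h_0d+h_1n)x^{-1}+h_2nx^{-2}+\dots+h_knx^{-k}
\]
for fixed integers $h_i$, not all zero. Since $d=o(n)$, the first coefficient is $\asymp n$ if $h_1\ne0$, and is $h_0d$ otherwise. At $x=P$ the nonzero terms therefore have sizes $n^{\tau+o(1)}$, where $\tau$ is $1-\theta$ or $\gamma-\theta$ for the first term and $1-i\theta$ for the $i$th. These exponents are positive and distinct by the choice of $\theta$. Lemma \ref{lemexp} proves the claim.

Take $\ep=1/(1000k)$. For large $n$ we can choose $p$ so that, modulo $1$, the number $d/p$ lies in $(\frac{13}{48},\frac{15}{48})$ and each $n/p^i$ with $1\le i\le k$ lies in $(\frac5{12}+\frac\ep4,\frac5{12}+\frac\ep2)$. Since $(k+1)\theta>1$ and $3\theta/2>\gamma$, this prime is $(k,\ep)$-admissible and $d\le p^{3/2}$. But $d/p$ is at distance more than $1/48$ from the set \eqref{set}, contrary to Theorem \ref{thmlocal}.
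\end{proof}

\section{Supersingular Primes}

For a primitive polynomial $f\in\Z[j]$, let $\Sigma(f)$ be the set of primes $p\ge5$ such that $f$ has a supersingular root in $\overline{\F}_p$. The height of a polynomial is the largest absolute value of a coefficient. Let $\cH_D$ be the Hilbert class polynomial of discriminant $-D$. Let $\Psi_m$ be the classical modular polynomial of level $m$, which has degree $\psi(m)=m\prod_{p\mid m}(1+1/p)$ in each variable. All implied constants in this section are absolute.

\begin{lemma}\label{lemdich}
Let $p$ be sufficiently large and let $j_0\in\overline{\F}_p$ be supersingular. Then either $\cH_D(j_0)=0$ for some $D\le p^{4/7}$, or $\Psi_m(j_0,j_0^p)=0$ for two different integers $m\ll p^{3/7}$.
\end{lemma}

\begin{proof}
Let $E$ have invariant $j_0$, let $\cO=\operatorname{End}(E)$, and let $\pi:E\to E^{(p)}$ be the Frobenius isogeny. We use the following standard facts \cite[Chapters 16 and 42]{Voi}. The ring $\cO$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Its two-sided ideal $\mathfrak P$ of reduced norm $p$ consists of the inseparable endomorphisms, so that $\mathfrak P=\Hom(E^{(p)},E)\pi$. The dual of $\cO$ for the form $\operatorname{Trd}(x\bar y)$ is $\cO^\#=p^{-1}\mathfrak P$. Thus $\phi\mapsto\phi\pi/p$ identifies $\Hom(E^{(p)},E)$ with $\cO^\#$, and identifies the degree with $p\Nrd$.

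Let $M$ be the orthogonal projection of $\cO$ on the space of quaternions of trace zero. If $\beta\in\cO\setminus\Z$ projects to $\beta_0$, then $\Z[\beta]$ has discriminant $-4\Nrd(\beta_0)$. By Deuring's lifting theorem \cite[Chapter 13]{Lan}, $\cH_D(j_0)=0$ for some $D\le4\Nrd(\beta_0)$. So if the first alternative fails, every nonzero vector of $M$ has $\Nrd>p^{4/7}/4$. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, the dual lattice $M^\#$ then has a basis with $\Nrd\ll p^{-4/7}$.

Now $M^\#$ is the set of elements of trace zero in $\cO^\#$. Two vectors of its basis therefore give isogenies $\phi_1,\phi_2$ such that $\phi_1$, $\phi_2$ and $\phi_1\pm\phi_2$ are primitive in $\Hom(E^{(p)},E)$ and have degree $\ll p^{3/7}$. Their degrees are less than $p$, so they are separable, and by primitivity their kernels are cyclic. By the parallelogram law the four degrees are not all equal.
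\end{proof}

\begin{lemma}\label{lemres}
Let $f\in\Z[j]$ have degree $d\ge1$ and height at most $H$, and suppose that no root of $f$ is a singular modulus. For $L\ge2$ we have
\[
\sum_{D\le L}\log|\Res(f,\cH_D)|\ll L^{3/2}(\log H+d\log L).
\]
\end{lemma}

\begin{proof}
Up to sign, the resultant is the product of the numbers $f(j(\tau))$ over the reduced primitive forms $(a,b,c)$ of discriminant $-D$, where $\operatorname{Im}\tau=\sqrt D/(2a)$. For each factor $\log|f(j(\tau))|\ll\log H+d\sqrt L/a$. We have $a\le\sqrt L$, and for each $a$ there are $O(L)$ reduced forms with $D\le L$. Summing over $a$ gives the bound.
\end{proof}

\begin{thm}\label{thmss}
Let $f\in\Z[j]$ be irreducible, of degree $d\ge1$ and height at most $H$, and suppose that its roots are not singular moduli. For $X\ge2$ we have
\[
\sum_{p\in\Sigma(f),\ p\le X}\log p\ll d^2X^{6/7}\log(HX).
\]
\end{thm}

\begin{proof}
Let $a$ be the leading coefficient of $f$. Put
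\[
N_m=\prod a^{2\psi(m)}\Psi_m(\al,\al'),
\]
where the product is over the ordered pairs of roots of $f$, equal or not, for which $\Psi_m(\al,\al')\ne0$. The factors are algebraic integers and are permuted by the Galois group, so $N_m$ is a nonzero integer. The roots of $f$ have absolute value at most $2H$, and the logarithm of the height of $\Psi_m$ is $O(\psi(m)\log 2m)$ by \cite{Coh}. Hence $\log|N_m|\ll d^2\psi(m)\log(2mH)$.

The primes dividing $a$ contribute at most $\log H$ to the sum, and bounded primes may be ignored. Let $p\le X$ be any other element of $\Sigma(f)$, and let $j_0$ be a supersingular root of $f$ modulo $p$. In the first case of Lemma \ref{lemdich}, $p$ divides $\Res(f,\cH_D)$ for some $D\le X^{4/7}$. In the second case, note that $j_0^p$ is also a root of $f$ modulo $p$. So $j_0$ and $j_0^p$ are the reductions of roots $\al,\al'$ at one prime of the splitting field. The corresponding elliptic curves have no complex multiplication, so the homomorphisms between them form a group of rank at most one. Thus $\Psi_m(\al,\al')=0$ for at most one $m$, and therefore $p\mid N_m$ for some $m\ll X^{3/7}$.

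The theorem now follows from Lemma \ref{lemres} and the bound $\sum_{m\le M}\psi(m)\ll M^2$.
\end{proof}

\begin{rem}
For an elliptic curve without complex multiplication over any number field, it follows that $O(X^{6/7})$ rational primes up to $X$ lie below a supersingular prime. Over $\Q$ the exponent $3/4$ is known \cite{Elk}. It rests on Kaneko's theorem \cite{Kan} about supersingular invariants in $\F_p$, and our use of class polynomials is taken from that argument. The modular polynomials are needed for the invariants outside $\F_p$. That there is an unusually short isogeny between $E$ and $E^{(p)}$, of degree at most $(p/2)^{1/3}$, is due to Aubry, Oyono and Vincent \cite{Aub:Oyo:Vin}. Lemma \ref{lemdich} is a variant of their result which supplies a second degree.
\end{rem}

\section{Irreducibility}

We now show that a factor of $A_n$ has many supersingular primes, by evaluating $B_n$ at its zeros. The numerator polynomials also play a central part in \cite{Den}, and our treatment of the nonintegral zeros is similar to the one there.

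\begin{prop}\label{propmany}
Let $n$ be sufficiently large, and let $f\in\Z[j]$ be a primitive irreducible factor of $A_n$ of degree $d$. Then $f$ has height at most $e^{17d}$, and
\[
\sum_{p\in\Sigma(f),\ p\le12n}\log p\ge2n .
\]
\end{prop}

\begin{proof}
Let $L_n=\operatorname{lcm}(1,\dots,2n)$. For integers $b,b'$ the number $1728^m\binom{b/12}m\binom{b'/12}m$ is an integer. Indeed, it is integral at all $p\ge5$, and it is an integer multiple of $12^m/m!^2$, which is integral at $2$ and $3$. Since $\binom{2n-1}m$ divides $L_n$, formula \eqref{prod} shows that $\tilde A=L_nA_n$ lies in $\Z[j]$. The polynomial part of $\tilde A\Phi$ is $\tilde B=L_nB_n$, so \eqref{Phi} gives
\[
\tilde B\in\Z[j],\qquad R:=\tilde A\Phi-\tilde B\in j^{-n-1}\Z[[j^{-1}]].
\]
Let $5\le p\le12n-13$, so that $\deg ss_p\le n$. Modulo $p$ the series $ss_pR$ is a polynomial by \eqref{ssPhi}, and it involves only negative powers of $j$. Hence
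\begin{equation}\label{Rzero}
R\equiv0\pmod p,\qquad ss_p\tilde B\equiv\tilde A\cdot(ss_p\Phi)\pmod p.
\end{equation}

Let $\mathcal P$ be the set of primes in this range that are not in $\Sigma(f)$. For an arbitrary prime $p$, put $\epsilon_p=1$ if $p\in\mathcal P$ and $\epsilon_p=0$ otherwise. We claim that every root $\al\in\overline{\Q}_p$ of $f$ satisfies
\begin{equation}\label{valB}
v(\tilde B(\al))\ge\epsilon_p+(n+1)\max(0,-v(\al)).
\end{equation}
If $v(\al)<0$, then $\Phi$ converges at $\al$ and $\tilde B(\al)=-R(\al)$, so the claim follows from the first congruence in \eqref{Rzero}. If $v(\al)\ge0$, there is something to prove only for $p\in\mathcal P$. In that case a lift of $ss_p$ to $\Z[j]$ takes a unit value at $\al$. The second congruence is a congruence between polynomials, and evaluating it at $\al$ gives $v(\tilde B(\al))\ge1$.

Let $a>0$ be the leading coefficient of $f$. By Gauss's lemma $\sum_\al\max(0,-v(\al))=v(a)$. So by \eqref{valB} the rational number $\prod_\al\tilde B(\al)$ is an integer divisible by $a^{n+1}\prod_{p\in\mathcal P}p^d$. The zeros of $B_n$ interlace those of $A_n$ in $(0,1728)$, so this integer is nonzero and has absolute value at most $(1728^{n-1}L_n)^d$. We have $\log1728<7.46$ and $\log L_n\sim2n$. Thus, for large $n$,
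\[
\frac{n+1}d\log a+\sum_{p\in\mathcal P}\log p\le9.5\,n .
\]
The height of $f$ is therefore at most $1729^da\le e^{17d}$. The other assertion follows because the sum of $\log p$ over $5\le p\le12n-13$ is asymptotic to $12n$.
\end{proof}

\begin{thm}\label{thmirr}
For every sufficiently large $n$, the Atkin polynomial $A_n$ is irreducible over $\Q$.
\end{thm}

\begin{proof}
A singular modulus of discriminant $-D$ is conjugate to $j(\sqrt{-D}/2)\ge1728$ if $D$ is even, and to $j((1+\sqrt{-D})/2)\le0$ if $D$ is odd. So a polynomial over $\Q$ with all its zeros in $(0,1728)$ has no singular modulus as a zero.

If $A_n$ is reducible, it has a primitive irreducible factor $f\in\Z[j]$ of degree $d\le n/2$. For large $n$, Theorem \ref{thmlarge} gives $d<n^{1/22}$. Proposition \ref{propmany} and Theorem \ref{thmss} then give
\[
2n\ll d^2n^{6/7}(d+\log n)\ll n^{6/7+3/22}=n^{153/154}.
\]
Hence $n$ is bounded.
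\end{proof}

\begin{rem}
It follows that an Atkin polynomial of sufficiently large degree has no zero in common with any other Atkin polynomial.
\end{rem}

\section{The Galois Group of the Atkin Polynomials}

Let $\Gamma_n$ be the Galois group of $A_n$ over $\Q$, acting on the $n$ zeros. In this section ``admissible'' means $(1,\frac1{100})$-admissible.

\begin{lemma}\label{leminertia}
Let $p>n$ be admissible for $n$, and put $\ell=\lceil p/3\rceil$. Then $\Gamma_n$ contains an element whose nontrivial cycles are one $\ell$-cycle and some transpositions. The number of transpositions is even unless $K_0(1728/j_0)=0$ for some nonzero supersingular $j_0\in\F_p$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmcong} we have $z^n\cA_n(1/z)\equiv SK_0$, where $SK_0$ has degree $n-\ell$ and does not vanish at $0$ or $1$. Each of $S$ and $K_0$ has degree less than $p$ and satisfies a hypergeometric equation modulo $p$, so each is squarefree. Also $v(\cA_n(0))=1$. By Hensel's lemma, $\cA_n$ is the product over $\K$ of an Eisenstein polynomial of degree $\ell$ and of irreducible factors of degree at most two. Its splitting field over $\K$ is tamely ramified, hence cyclic, and a generator of the Galois group has the stated form.

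Each transposition corresponds to a quadratic factor. Its reduction is $(x-x_0)^2$, where $1/x_0$ is a common root of $S$ and $K_0$. By \eqref{Phi} and \eqref{F0}, the point $j_0=1728x_0$ is a pole of $\Phi$ modulo $p$. So it is supersingular by \eqref{ssPhi}, and lies in $\F_{p^2}$. The Frobenius automorphism of $\K$ permutes the quadratic factors, so these points $j_0$ are permuted by the involution $j_0\mapsto j_0^p$. If none of them lies in $\F_p$, their number is even.
\end{proof}

We pass from long cycles to the alternating group in the way that Nguyen-Dang \cite{Ngu} does for Jacobi polynomials.

\begin{thm}\label{thmalt}
For every sufficiently large $n$, the group $\Gamma_n$ contains the alternating group on $n$ letters.
\end{thm}

\begin{proof}
Consider the primes $p\equiv1\pmod{12}$ with $\frac1{400}<n/p-\frac5{12}<\frac1{200}$. There are $\asymp n/\log n$ of them, and they are admissible. For each of them $\ell=(p+2)/3$ is odd and $n/2<\ell\le n-3$. Squaring the element of Lemma \ref{leminertia} gives an $\ell$-cycle in $\Gamma_n$.

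The group is transitive by Theorem \ref{thmirr}. Suppose that it has blocks of size $b$ with $1<b\le n/2$. The support of the $\ell$-cycle is not contained in a block, so the cycle moves every block that meets its support. The support is therefore a union of blocks, and $b\mid\ell$. Thus $b$ is odd and all our primes lie in one residue class modulo $12b$. Two of them differ by $O(\log n)$, so $b=O(\log n)$. By the Siegel--Walfisz theorem, such a class contains at most a proportion $\frac12+o(1)$ of these primes, a contradiction.

So $\Gamma_n$ is primitive. A primitive group containing a cycle with at least three fixed points contains the alternating group \cite[Corollary 1.3]{Jon}.
\end{proof}

\begin{thm}\label{thmsym}
The set of $n$ for which $\Gamma_n$ is not the full symmetric group has density zero.
\end{thm}

\begin{proof}
Let $N$ be large and put $h=N^{1/5}$. For $N<n\le2N$ consider the primes
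\begin{equation}\label{short}
p\equiv5\pmod{12},\qquad \tfrac{12}5n-2h<p\le\tfrac{12}5n-h .
\end{equation}
The prime number theorem for a fixed progression holds in almost all intervals $(y,y+h]$ with $y\asymp N$, since $\frac15>\frac16$ \cite[Theorems 1.1 and 1.2]{Kou}. So for all but $o(N)$ values of $n$ there are $\gg h/\log N$ such primes. They are admissible, and $\ell=(p+1)/3$ is even.

For such a prime the degree of $K_0$ is $s=n-(5p-1)/12$, and $1\le s\le h$. Since $n\equiv s-\frac1{12}\pmod p$, the polynomial $j^sK_0(1728/j)$ is proportional modulo $p$ to
\[
J_s(j)=6^s\left(\tfrac76-2s\right)_s\,j^sF\left(-s,\tfrac23-s;\tfrac76-2s;1728/j\right)\in\Z[j].
\]
The logarithm of the height of $J_s$ is $O(s\log2s)$. Moreover $J_s$ is a nonzero multiple of the Jacobi polynomial $P_s^{(-1/2,-2/3)}(j/864-1)$. Its zeros lie in $(0,1728)$, so none is a singular modulus.

Call a pair $(s,p)$ with $1\le s\le h$ and $5\le p\le5N$ \emph{bad} if $J_s$ has a supersingular root in $\F_p$. By Kaneko's theorem \cite{Kan}, every supersingular invariant in $\F_p$ is a root of some $\cH_D$ with $D\le4\sqrt{p/3}$. Lemma \ref{lemres} therefore shows that each $s$ belongs to $O(sN^{3/4}\log N)$ bad pairs. In all there are $O(h^2N^{3/4}\log N)$ of them.

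If $\Gamma_n$ is not the symmetric group, then it is the alternating group by Theorem \ref{thmalt}. A cycle of even length is an odd permutation, so by Lemma \ref{leminertia} every prime in \eqref{short} gives a bad pair. A pair determines $n$. Hence the number of these $n$ in $(N,2N]$ is at most
\[
o(N)+O\big(hN^{3/4}\log^2N\big)=o(N).\qedhere
\]
\end{proof}

\begin{rem}
It is natural to expect that $\Gamma_n$ is the symmetric group for every $n$. Our results leave open the degrees below $n_0$, and the possibility that the discriminant of $A_n$ is a square for a sparse set of larger degrees.
\end{rem}

\end{document}
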